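\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\head}[1]{\bigskip{\it\noindent\underline{#1}}\par\nobreak\smallskip}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}
{\large Higgs Pair Constraints on a Fourth Family:\\
Exclusion of All CKM Mixing in Models with Colored Scalars}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The exclusion of a fourth family by Higgs boson production rates can be evaded if colored scalars cancel the new quark loops in $gg\to h$. We show that the cancellation cannot extend to $gg\to hh$. We allow any Higgs portal couplings and any set of scalars for which QCD stays asymptotically free, with the new colored particles heavier than 338 GeV. Positivity bounds on the exact one loop amplitudes then imply a Higgs pair cross section at least 12 times the Standard Model value, while the LHC limit is 2.5. No CKM mixing, zero or nonzero, is allowed, however the new particles decay. We also examine the effect of a modified Higgs self-coupling and of a dimension six gluon operator.
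\end{abstract}

\head{Introduction}

A fourth family of chiral quarks does not decouple from the Higgs boson, so Higgs measurements can test it whatever its decay modes may be. Before the Higgs boson was found, Chanowitz combined bounds on its mass with precision electroweak data to constrain CKM mixing in the four family Standard Model, SM4.\cite{mc} He obtained $|s_{34}|\lesssim0.27$ for $m_{t'},m_{b'}=354,338$ GeV and $|s_{34}|\lesssim 0.17$ at the unitarity limit\cite{cfh} $m_{t'}=500$ GeV, where $s_{34}=\sin\theta_{34}$, together with lower limits that depend on the Higgs mass. The 125 GeV boson did not show the ninefold enhancement of gluon fusion expected in SM4, and the minimal model was excluded,\cite{knv} at $5.3\sigma$ in a global fit.\cite{eberhardt}

Both results assume that the fourth family is the only new physics. This is a strong assumption, since its large Yukawa couplings require a low cutoff. He and Valencia pointed out that a color octet scalar doublet\cite{mw} with negative couplings to $H^\dagger H$ can cancel the enhancement,\cite{hv} and other colored scalars can do the same.\cite{portal} Such scalars can also shift the oblique parameters on which the mixing limits rest. They can open new quark decay channels too, whereas the direct limits above 1 TeV assume decays to known particles.\cite{direct}

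Pair production is a natural test of this possibility, because it distinguishes the operators $G^2\ln H^\dagger H$ and $G^2H^\dagger H$.\cite{ptw} The first, induced by heavy chiral quarks, is proportional to $h/v-h^2/2v^2$. The second, induced by heavy scalars, is proportional to $h/v+h^2/2v^2$. If the linear terms cancel, the quadratic terms add. Kribs and Martin found numerically that a colored scalar which suppresses single production enhances pair production,\cite{km} and Raju {\it et al.} proposed pair production as a probe of a fourth family hidden by wrong sign Yukawa couplings.\cite{raju,dks} To obtain a general exclusion, however, two difficulties must be overcome. The heavy mass expansion is unreliable when the loop masses are comparable to $m_{hh}$.\cite{dil} And with many scalars, of different masses and with couplings of either sign, there are many parameters with which to tune a second cancellation.

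In this paper we remove both difficulties. We derive positive representations of the scalar and quark box amplitudes, valid on shell up to the pair threshold, and use them to maximize the amplitude over all scalar couplings at once. We consider the following class of models.
\begin{itemize}
\item There are four sequential families, with any $4\times4$ CKM matrix and with Dirac masses from a single Higgs doublet.
\item There are additional scalars, in any gauge representations. The potential has no terms linear in them and they have no vacuum expectation values. Their mass matrix is
\begin{equation}
{\cal M}^2(\phi)={\cal M}_0^2+B\,\phi^2/v^2,\qquad \phi=v+h, \label{mass}
\end{equation}
where $B$ is any hermitian matrix allowed by gauge invariance.
\item The sum $T_S$ of the color Dynkin indices of the complex scalars, with real scalars counted at half weight, is at most 17. This is required by asymptotic freedom, since the one loop coefficient is $11-16/3-T_S/3$. The model of \cite{hv} has $T_S=6$.
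\item The masses of $t'$, $b'$ and the colored scalars are at least $M=338$ GeV, the lowest quark mass considered in \cite{mc}.
\end{itemize}
We find that every such model with an acceptable $gg\to h$ amplitude has, at leading order,
\begin{equation}
R\equiv\frac{\sigma(gg\to hh)}{\sigma(gg\to hh)_{\rm SM3}}\ \geq\ 12 \label{main}
\end{equation}
at 13 TeV, where SM3 is the three family model. The 95\% CL limit from ATLAS and CMS is 2.5.\cite{comb} The allowed range of $s_{34}$, known to be empty in minimal SM4, is therefore empty in the whole class.

We begin with the SM3 amplitude and the experimental inputs. We then prove the bounds on the new amplitudes, convert them to cross sections, and vary the assumptions, in particular on the Higgs self-coupling. The last section describes the cases that remain open.

\head{SM Inputs}

At one loop $gg\to hh$ has two amplitudes, with $J_z=0$ and 2, which do not interfere.\cite{gvdb,psz} For a lower bound we may keep only the first, which we call $A$. We take $m_h=125$ GeV, $m_t=173$ GeV and $v=246$ GeV, and denote the trilinear Higgs coupling in SM3 units by $\kappa$. At leading order $\kappa=1$. We write
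\begin{equation}
A=\kappa Pf_t-b_t+N,\qquad P=\frac{3m_h^2}{s-m_h^2},
\end{equation}
where $f_t$ and $b_t$ are the top triangle and box, and $N$ is the contribution of the new particles. Form factors are normalized to 1 for infinite loop mass. With $\rho=s/4m^2$ the scalar and quark triangles are
\begin{equation}
f_S=\frac{3}{\rho^2}\left(\arcsin^2\!\sqrt\rho-\rho\right),\qquad
f_Q=\frac32-\frac{1-\rho}{2}f_S .
\end{equation}
Both have positive Taylor coefficients in $\rho$. We write $f^h$ for the value at $s=m_h^2$ and $\Delta f=f-f^h$.

Let $\langle\ \rangle$ denote the integral over phase space and gluon luminosity, normalized to the SM3 cross section, so that $R\geq\langle|A|^2\rangle$. For constant real $N$ the leading order result at 13 TeV is\cite{carvalho}
\begin{equation}
R=2.09-1.37\kappa+0.28\kappa^2-(1.86-0.84\kappa)N+1.33N^2. \label{poly}
\end{equation}
This tells us that $\langle1\rangle=1.33$. Setting $N=0$ and $\kappa=2.4$, it also tells us that $r=2.4Pf_t-b_t$ is small, $\langle|r|^2\rangle^{1/2}\leq0.65$. We can therefore avoid evaluating the top box by working with
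\begin{equation}
\tilde A=A-r=N+(\kappa-2.4)Pf_t. \label{tilde}
\end{equation}

The measure in $\langle\ \rangle$ is uniform in $\cos\theta$. Its density in $m_{hh}=\sqrt s$ is proportional to $\varrho=(s-4m_h^2)^{1/2}\sigma_0$, where $\sigma_0$ is the cross section for a scalar of mass $\sqrt s$ with a pointlike gluon coupling. We take the shape of $\sigma_0$ from eqs.~(3.4) and (3.5) of \cite{n3lo}. The integrals of $\varrho$ over 250--350 GeV, 350--600 GeV and above 600 GeV are 0.098, 0.202 and 0.21 pb\,TeV$^2$. We call the first two intervals $W'$ and $W$. They contribute 0.26 and 0.53 to $\langle1\rangle$, which we round down to 0.24 and 0.50. The triangle and Schwarz inequalities then give
\begin{equation}
\sqrt R\ \geq\ \left(0.50\,\big|[\tilde A]_W\big|^2+0.24\,\big|[\tilde A]_{W'}\big|^2\right)^{1/2}-0.65, \label{norm}
\end{equation}
where square brackets denote averages over an interval. If the $W'$ term is dropped, the same inequality bounds $R_W$, the part of $R$ from $W$ alone. The trapezoidal rule applied to table 1 gives
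\begin{equation}
[P]_W=0.264,\qquad [P\,\re f_t]_W=0.398,\qquad [P\,\im f_t]_W=0.166. \label{avg}
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cccccc}
\hline\hline
$m_{hh}$ (GeV)&350&400&450&500&550&600\\
\hline
$\varrho$ (pb\,TeV)&1.097&0.986&0.859&0.740&0.635&0.546\\
$P$&0.439&0.325&0.251&0.200&0.163&0.136\\
$P\,\re f_t$&0.679&0.563&0.395&0.266&0.178&0.120\\
$P\,\im f_t$&0.007&0.159&0.216&0.214&0.191&0.163\\
$\eta$&0.155&0.224&0.317&0.445&0.633&0.938\\
\hline\hline
\end{tabular}
\end{center}
\caption{The weight and form factors in the interval $W$. The last row is $\eta=\Delta f_S$ for a scalar of mass $M=338$ GeV.}
\end{table}

Let $\delta$ be the total contribution of the new particles to the $gg\to h$ amplitude, so that the effective gluon coupling is $\kappa_g=1+\delta/1.03$. ATLAS finds $|\kappa_g|=0.95\pm0.07$.\cite{atlash} We require only $|\kappa_g|\leq1.12$, with either sign, which implies
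\begin{equation}
-2.2\leq\delta\leq0.15. \label{delta}
\end{equation}
Minimal SM4 has $\delta\simeq2$.

The limit on $R$ depends somewhat on the $m_{hh}$ spectrum. It is 2.5 for the SM3 spectrum.\cite{comb} The limit $\kappa<6.1$ from the same analysis tests a spectrum peaked at threshold, and by eq.~(\ref{poly}) corresponds to $R<4.2$. ATLAS has also tested a contact interaction, which gives a long high mass tail.\cite{atlashh} In their notation $N=3c_{gghh}$, and their limit $c_{gghh}>-0.38$ corresponds to $N>-1.14$ and $R<3.9$. These limits assume SM3 branching ratios, which a viable model must approximately reproduce in any case.

\head{SM4 Amplitudes}

With one Higgs doublet the Yukawa and mass matrices are diagonal in the same basis. The CKM matrix therefore drops out of the one loop amplitudes, as do the couplings of the new scalars to fermions and to each other. Work in the scalar mass basis, and define $\xi_i=2B_{ii}/m_i^2$ and $k=1+\kappa P$. With Dynkin indices $T_i$, where $\sum_iT_i=T_S$, the amplitudes are\cite{squark,dil}
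\begin{align}
\delta&=\sum_Qf_Q^h+c+\sum_i\frac{T_i}4\,\xi_if_i^h, \label{one}\\
N&=\sum_Q(\kappa Pf_Q-b_Q)+k\Big(c+\sum_i\frac{T_i}4\,\xi_if_i\Big)-\sum_{ij}T_i|B_{ij}|^2{\cal F}_{ij}. \label{two}
\end{align}
Here $Q=t',b'$, and $f_i$ is $f_S$ at mass $m_i$. The scalar box ${\cal F}_{ij}$ tends to $1/(m_i^2m_j^2)$ for large masses, and for equal masses we write $b_S=m^4{\cal F}$. The constant $c$ represents a possible operator $G^2H^\dagger H$ and vanishes in the renormalizable models.

We will show that in the physical region, below the pair threshold of each particle in the loop,
\begin{equation}
{\cal F}_{ij}>0,\qquad b_S\geq1+\frac{s}{15m^2}+\frac{2m_h^2}{5m^2},\qquad b_Q\geq1-\frac{s}{70m^2}. \label{boxes}
\end{equation}
These inequalities hold for the exact one loop functions at every scattering angle. We set $a=m_h^2$, so that $s\geq4a$, $t+u=2a-s$ and $t,u\leq0$. We will repeatedly use the fact that for $z_l<1$ and $n_l>0$,
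\begin{equation}
\prod_l(1-z_l)^{-n_l}\geq\exp\sum_ln_lz_l\geq1+\sum_ln_lz_l. \label{lin}
\end{equation}

Consider first the scalars. In terms of the standard three and four point functions, the result of \cite{squark} can be written
\begin{align}
{\cal F}_{ij}&=\frac{12}s\Big\{\sum_{l=i,j}m_l^2\,[D_l(s,t)+D_l(s,u)]+(m_i^2+m_j^2)D_\times-E\Big\}, \label{F}\\
sE&=\sum_{l=i,j}[(t-a)C_l(t)+(u-a)C_l(u)]-(tu-a^2)D_\times .
\end{align}
The sums have two terms even when $i=j$. The gluon in $C_l$, and both gluons in $D_l$, attach to scalar $l$. In $D_\times$ one gluon attaches to each scalar. Explicitly,
\begin{equation}
D_i(s,t)=\int\frac{d^3x}{\Delta_i^2},\quad
\Delta_i=(1-x_2)m_i^2+x_2m_j^2-sx_1x_3-tx_0x_2-ax_2(x_1+x_3),
\end{equation}
with $x_0+\dots+x_3=1$. Since $\Delta_i\geq\min(m_i^2,m_j^2)-s/4$, it is positive below threshold. The terms in eq.~(\ref{F}) cancel at $s=0$, and we must carry out this cancellation exactly to see the sign of what is left.

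Write $\bar x=1-x$, and similarly for other parameters, and define
\begin{gather}
w=x\bar x,\qquad \mu=xm_i^2+\bar xm_j^2,\qquad \omega=x^2m_i^2+\bar x^2m_j^2,\nonumber\\
\alpha=\mu-w(yt+\bar ya),\qquad \gamma=\mu-w(\bar yu+ya).
\end{gather}
Parameter integrals run from 0 to 1. With $L=\ln[(\mu-wt)(\mu-wu)/(\mu-wa)^2]$ we have
\begin{equation}
I\equiv\int\frac{dy}{\alpha\gamma}=\frac{L}{w\,[s\mu+w(tu-a^2)]}.
\end{equation}
The Feynman denominator of $D_\times$ interpolates linearly between $\alpha$ and $\gamma$, so $D_\times=\int dx\,wI$. The triangles in $sE$ sum to $\int dx\,L/w$. Hence $E=\int dx\,\mu I$, and
\begin{equation}
E-(m_i^2+m_j^2)D_\times=\int dx\,\omega I. \label{EI}
\end{equation}
Now divide the identity $\bar y\alpha+y\gamma=\mu-wa+swy\bar y$ by $(\mu-wa)\alpha\gamma$ and integrate over $y$. We integrate by parts using $\partial_y(y/\alpha)=(\mu-wa)/\alpha^2$ and the analogous relation for $\gamma$. The result is
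\begin{equation}
I=\int dy\left[\frac{\bar y}{\alpha^2}+\frac y{\gamma^2}-\frac{swy\bar y}{(\mu-wa)\alpha\gamma}\right]. \label{Isplit}
\end{equation}
The substitution $x_2=\bar x$, $x_0=xy$ gives $D_i(0,t)=\int dx\,dy\,x^2\bar y/\alpha^2$. When inserted in eq.~(\ref{EI}), the first two terms of eq.~(\ref{Isplit}) therefore give exactly $\sum_lm_l^2[D_l(0,t)+D_l(0,u)]$. We obtain
\begin{equation}
{\cal F}_{ij}=12\sum_{l=i,j}m_l^2\,[\hat D_l(t)+\hat D_l(u)]+12Y, \label{pos}
\end{equation}
where
\begin{align}
\hat D_l(t)&=\frac{D_l(s,t)-D_l(0,t)}s=\int d^3x\,d\lambda\,\frac{2x_1x_3}{\Delta_l^3(\lambda s,t)},\\
Y&=\int dx\,dy\,\frac{\omega\,wy\bar y}{(\mu-wa)\alpha\gamma}.
\end{align}
Every factor is positive, which proves the first of eqs.~(\ref{boxes}). For equal masses, in units $m=1$, eq.~(\ref{lin}) bounds each integrand by its linear expansion, and we find
\begin{equation}
24[\hat D(t)+\hat D(u)]\geq\frac45+\frac{3s}{35}+\frac{2a}7,\qquad
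12Y\geq\frac15-\frac{2s}{105}+\frac{4a}{35}.
\end{equation}
The sum is the second of eqs.~(\ref{boxes}).

For the quarks, again with $m=1$, the form factor $b_Q=-\frac32F_\Box$ of \cite{psz} contains the same integrals. Eliminating $E$ in favor of $b_S$,
\begin{equation}
b_Q=\tfrac12f_S+3[D(s,t)+D(s,u)+D_\times]-(1-\tfrac a4)\,b_S.
\end{equation}
By eq.~(\ref{pos}) this is $b_Q=U(t)+U(u)+K$, with
\begin{equation}
U(t)=\tfrac14f_S+3D(s,t)-(24-6a)\hat D(t),\qquad K=3D_\times-(12-3a)Y .
\end{equation}
Since $w\leq1/4$ we have $1-a/4\leq1-wa$, and therefore
\begin{equation}
K\geq\int dx\,dy\,\frac{w\,[3-12(1-2w)y\bar y]}{\alpha\gamma}\geq\frac3{10}+\frac{13(4a-s)}{420}. \label{K}
\end{equation}
The last step uses eq.~(\ref{lin}), which is allowed because the numerator is nonnegative.

For $U$ we use dispersion relations in $s$ at fixed $t\leq0$. There is no anomalous threshold, since $a\leq1$. Let $\sigma=s'-4$ and $\beta^2=\sigma/s'$. Combining the two uncut propagators with a parameter $z$ and integrating over the intermediate angles gives
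\begin{equation}
D(s,t)=\int_4^\infty\frac{\beta J\,ds'}{s'-s},\qquad
J=\int\frac{dz}{(2-az)^2+\sigma(1-z\bar zt)}.
\end{equation}
The spectral functions of $\hat D$ and $f_S$ are $\beta J/s'$ and $48\,{\rm artanh}\,\beta/s'^2$, so
\begin{equation}
U(t)=\int_4^\infty\frac{3\,ds'}{s'(s'-s)}\left[\frac{4\,{\rm artanh}\,\beta}{s'}+\beta\sigma J-\beta(4-2a)J\right].
\end{equation}
Jensen's inequality bounds $J$ on both sides,
\begin{equation}
\frac1{s'-\sigma t/6}\ \leq\ J\ \leq\ \frac1{4-2a+\sigma}.
\end{equation}
For the lower bound we use $(2-az)^2\leq4$ and average the denominator. For the upper bound we drop $t$ and use the concavity of $q/(1+\sigma q)$ in $q=(2-az)^{-2}$, whose mean is $1/(4-2a)$. The upper bound implies $(4-2a)J\leq4/s'$, and so
\begin{equation}
U(t)\geq\int_4^\infty\frac{3\,ds'}{s'(s'-s)}\left[\frac{4({\rm artanh}\,\beta-\beta)}{s'}+\frac{\beta^3}{1-\beta^2t/6}\right]
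\geq\frac7{20}+\frac{11s}{420}+\frac t{28}. \label{U}
\end{equation}
Both terms in the bracket are positive, so the last step again follows from eq.~(\ref{lin}). Adding eqs.~(\ref{K}) and (\ref{U}) gives $b_Q\geq1-s/70+41a/210$. This completes the proof of eqs.~(\ref{boxes}).

We can now eliminate the scalar couplings. Choose any $\nu\geq0$, except that $\nu=0$ is required if $c\neq0$. Subtract $k+\nu$ times eq.~(\ref{one}) from eq.~(\ref{two}), and drop the boxes with $i\neq j$, which can only lower $N$:
\begin{align}
N-(k+\nu)\delta\ \leq&\ \sum_Q\left[\kappa P\Delta f_Q-b_Q-(1+\nu)f_Q^h\right]\nonumber\\
&+\sum_i\frac{T_i}4\left[\xi_i(k\Delta f_i-\nu f_i^h)-\xi_i^2b_i\right].
\end{align}
Here $b_i$ is $b_S$ at mass $m_i$. Completing the square, each scalar contributes at most $T_i(k\Delta f_i-\nu f_i^h)^2/16b_i$, whatever the sign or size of $\xi_i$.

Next we remove the dependence on the masses. The function $(f_S^h)^2$ is convex in $a/m^2$ and runs from 1 to 1.34 on the unit interval, so eq.~(\ref{boxes}) gives $b_i\geq(f_i^h)^2$. Positivity of the Taylor coefficients gives $0\leq\Delta f_i/f_i^h\leq\eta$, where $\eta$ is $\Delta f_S$ at mass $M$. It also shows that $f_Q^h\geq1$, and that $P\Delta f_Q$ increases with $s$ and decreases with $m_Q$. For $\sqrt s\leq600$ GeV we then have $0\leq\sum_QP\Delta f_Q\leq0.078$, and eq.~(\ref{boxes}) gives $\sum_Qb_Q\geq2-0.091$. With $\kappa_+=\max(\kappa,0)$, the result is
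\begin{equation}
N\leq-4-2\nu+0.091+0.078\kappa_++(k+\nu)\delta+\frac{T_S}{16}\max\{\nu^2,(\nu-k\eta)^2\}. \label{master}
\end{equation}
This holds at every point of $W'$ and $W$, where $N$ is real. The scalar sector enters only through $T_S$ and the measured quantity $\delta$.

\head{Higgs Pair Constraints}

At leading order $\kappa=1$. With $\nu=1$, $T_S\leq17$ and $\delta\leq0.15$, eq.~(\ref{master}) gives $N\leq-4.3$ everywhere from threshold to 600 GeV. For comparison, ATLAS excludes a constant $N$ below $-1.14$.

To obtain the cross section we average over $W$, using eqs.~(\ref{tilde}) and (\ref{avg}). We find $-\re[\tilde A]_W\geq n$, where
\begin{align}
n=&\ 3.909+2\nu-0.078\kappa_++0.398\,(2.4-\kappa)-\max_\delta\,\{(1+\nu+0.264\kappa)\,\delta\}\nonumber\\
&-\frac{T_S}{16}\Big[\max\{\nu^2,(\nu-k\eta)^2\}\Big]_W , \label{n}
\end{align}
and $\delta$ ranges over eq.~(\ref{delta}). The results are in table 2. Case {\bf I} is the class defined in the introduction, for which $R_W\geq8.2$. In $W'$ we have $0.43\leq P\leq1$ and $1\leq\re f_t\leq1.55$, so that $-\re\tilde A\geq4.3+1.4\times0.43>4.9$. Equation (\ref{norm}) then gives
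\begin{equation}
R\geq\left(4.9\sqrt{0.74}-0.65\right)^2>12,
\end{equation}
which is eq.~(\ref{main}). For an SM3 cross section of 31 fb this is 370 fb, of which at least 250 fb lies between 350 and 600 GeV. The bound is nearly five times the limit for the SM3 spectrum and nearly three times the weakest of the limits quoted above. Since it does not depend on the CKM matrix, every value of the 3-4, 2-4 and 1-4 mixing angles is excluded.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
&{\bf I}&{\bf II}&{\bf III}&{\bf IV}\\
\hline
largest $T_S$&17&6&17&17\\
$c$&0&0&any&0\\
$\kappa$&1&1&1&3.4\\
\hline
$\nu$&1&2.5&0&1\\
$n$&4.98&6.47&3.90&3.74\\
\hline
lower bound on $R_W$&8.2&15&4.4&3.9\\
\hline\hline
\end{tabular}
\end{center}
\caption{Lower bounds on the cross section for $350<m_{hh}<600$ GeV, in units of the total SM3 cross section, for four sets of assumptions.}
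\end{table}

The other columns show the effect of alternative assumptions. Case {\bf II} contains the octet model of \cite{hv}, for any values of its three portal couplings. Case {\bf III} adds the operator $G^2H^\dagger H$ with an arbitrary coefficient, so that unspecified heavy physics can supply some or all of the cancellation. Here we use $[k^2\eta^2]_W=0.276$.

Case {\bf IV} addresses the self-coupling. Its one loop correction is formally of higher order, but it is enhanced by $m^4/(v^2m_h^2)$ and can be large.\cite{kanemura} Large positive $\kappa$ is the dangerous direction, because the triangle then interferes destructively with $N$. We can bound it when the scalars couple through $H^\dagger H$ and ${\cal M}_0^2\geq0$, now including any colorless scalars as well.

With $z=\phi^2/v^2$ the effective potential gives $\kappa=1+8V'''(z)/(3v^2m_h^2)$ at $z=1$. In a real basis, with $G=({\cal M}^2+y)^{-1}$, the scalars contribute
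\begin{equation}
64\pi^2V'''=4\int_0^\infty\! y\,dy\,\tr(GB)^3\leq4\int_0^\infty\! y\,dy\,\tr({\cal M}^2G^2BGB)=2\,\tr B^2.
\end{equation}
The inequality holds because $B\leq{\cal M}^2$ and $GBGBG\geq0$. The last step follows because, after symmetrizing in the mass basis, the coefficient of $B_{ij}^2$ is twice the derivative of $y^2/[(m_i^2+y)(m_j^2+y)]$.

At high energy the largest $J=0$ amplitude from the normalized singlet pair of Higgs doublet quanta to a pair of new scalars is $(\tr B^2)^{1/2}/(8\pi v^2)$. The unitarity condition $|a_0|\leq1/2$ thus requires $\tr B^2\leq16\pi^2v^4$. Adding the quark loops and dropping the negative lepton term, the new particles give
\begin{equation}
\kappa\ \leq\ 1+\frac{4v^2}{3m_h^2}-\frac{m_{t'}^4+m_{b'}^4}{\pi^2v^2m_h^2}\ \leq\ 3.4. \label{kappa}
\end{equation}
If instead $B\leq0$, then $\tr(GB)^3\leq0$ and $\kappa<1$ for any isospin structure.

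We therefore let $\kappa$ be any constant up to 3.4, with $\nu=1$ and $T_S\leq 17$. Equation (\ref{n}) is concave in $\kappa$, so we need only check the ends of each range.
\begin{itemize}
\item For $1\leq\kappa\leq3.4$ we have $n\geq3.74$. In $W'$ the ranges of $P$ and $\re f_t$ given above imply $-\re\tilde A\geq2.2$. Hence $R\geq4.8$.
\item For $-15\leq\kappa\leq1$ we have $n\geq4.7$, the value at $\kappa=-15$.
\item For lower $\kappa$ we also use $|\im[\tilde A]_W|=0.166\,(2.4-\kappa)$, which the real amplitude $N$ cannot cancel. At $\kappa=-22$ we find $n\geq0.6$. The combination $0.3\,n+0.95\,|\im[\tilde A]_W|$ is a concave lower bound on $|[\tilde A]_W|$, and it exceeds 4.0 at both $\kappa=-15$ and $\kappa=-22$. Below $-22$ the imaginary part alone exceeds 4.0.
\end{itemize}
In the last two cases $|[\tilde A]_W|\geq4.0$. Equation (\ref{norm}) then gives
\begin{equation}
R\geq4.7\qquad\text{for all }\kappa\leq3.4. \label{robust}
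\end{equation}
This still exceeds each of the three experimental limits, although by a much smaller margin.

\head{Discussion}

We have shown that colored scalars which hide a fourth family in single Higgs production necessarily expose it in pair production. The limits of \cite{mc} left a band of allowed $|s_{34}|$, and the Higgs rates closed that band for minimal SM4. Equation (\ref{master}) closes it for models in which those rates have been restored, with any pattern of portal couplings and scalar mixing. No electroweak fit is needed, and no assumption is made about the decays of the new particles. The box inequalities (\ref{boxes}) do not refer to a fourth family and can be used in other models with new colored states.

The amplitude bounds are exact at one loop. The cross sections have the usual accuracy of leading order ratios, and we have compared them with published limits without a detector level recast. Two loop corrections in the new couplings are included only through the self-coupling at zero momentum. To bring eq.~(\ref{main}) down to the weakest quoted limit, further corrections would have to reduce $\tilde A$ by more than a third. Equation (\ref{robust}) has much less room, and a dedicated fit to the $m_{hh}$ spectrum would be useful there. Like the earlier exclusions, ours is perturbative, and it loses quantitative force for quark masses well above the unitarity limit.

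Several cases are not covered. They include additional doublets that mix with $h$,\cite{dks,raju} cubic couplings of $H$ to two colored multiplets, light vectorlike quarks, colored particles below 338 GeV, and $\kappa>3.4$, which is possible if the conditions leading to eq.~(\ref{kappa}) are relaxed. We have also discarded all events above 600 GeV. Since the representations derived here can be continued above threshold, that region may allow the last two cases to be treated as well.

\begin{thebibliography}{99}
\bibitem{mc} M.S. Chanowitz, {\it Higgs Mass Constraints on a Fourth Family: Upper and Lower Limits on CKM Mixing}, Phys. Rev. D82 (2010) 035018.
\bibitem{cfh} M.S. Chanowitz, M.A. Furman and I. Hinchliffe, Nucl. Phys. B153 (1979) 402.
\bibitem{knv} E. Kuflik, Y. Nir and T. Volansky, arXiv:1204.1975; A. Djouadi and A. Lenz, arXiv:1204.1252.
\bibitem{eberhardt} O. Eberhardt {\it et al.}, Phys. Rev. Lett. 109 (2012) 241802.
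\bibitem{mw} A.V. Manohar and M.B. Wise, Phys. Rev. D74 (2006) 035009.
\bibitem{hv} X.-G. He and G. Valencia, arXiv:1108.0222.
\bibitem{portal} B.A. Dobrescu, G.D. Kribs and A. Martin, arXiv:1112.2208; K. Kumar, R. Vega-Morales and F. Yu, arXiv:1205.4244.
\bibitem{direct} ATLAS Collaboration, Phys. Rev. Lett. 121 (2018) 211801.
\bibitem{ptw} A. Pierce, J. Thaler and L.-T. Wang, hep-ph/0609049; S. Dawson, E. Furlan and I. Lewis, arXiv:1210.6663.
\bibitem{km} G.D. Kribs and A. Martin, arXiv:1207.4496.
\bibitem{raju} M. Raju, J.P. Saha, D. Das and A. Kundu, arXiv:2001.05280.
\bibitem{dks} D. Das, A. Kundu and I. Saha, arXiv:1707.03000.
\bibitem{dil} S. Dawson, A. Ismail and I. Low, arXiv:1504.05596.
\bibitem{comb} ATLAS and CMS Collaborations, Phys. Rev. Lett. 137 (2026) 131803, arXiv:2602.23991.
\bibitem{gvdb} E.W.N. Glover and J.J. van der Bij, Nucl. Phys. B309 (1988) 282.
\bibitem{psz} T. Plehn, M. Spira and P.M. Zerwas, hep-ph/9603205.
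\bibitem{carvalho} A. Carvalho {\it et al.}, arXiv:1507.02245, appendix A, and arXiv:1608.06578.
\bibitem{n3lo} C. Anastasiou {\it et al.}, arXiv:1605.05761.
\bibitem{atlash} ATLAS Collaboration, Nature 607 (2022) 52.
\bibitem{atlashh} ATLAS Collaboration, Phys. Rev. Lett. 133 (2024) 101801.
\bibitem{squark} A. Belyaev, M. Drees, O.J.P. \'Eboli, J.K. Mizukoshi and S.F. Novaes, hep-ph/9905266; A.A. Barrientos Bendez\'u and B.A. Kniehl, hep-ph/0103018.
\bibitem{kanemura} S. Kanemura, S. Kiyoura, Y. Okada, E. Senaha and C.-P. Yuan, Phys. Lett. B558 (2003) 157; E. Asakawa, D. Harada, S. Kanemura, Y. Okada and K. Tsumura, Phys. Rev. D82 (2010) 115002.
\end{thebibliography}

\end{document}
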